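\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}

\begin{document}

\title{A short proof of the cylinder theorem for\\
minimal submanifolds with nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer, Kasioumis, Savas-Halilaj and Vlachos proved that a complete
$m$-dimensional minimal submanifold of Euclidean space, whose index of
relative nullity is never below $m-2$ and on which the Omori-Yau maximum
principle holds, is a cylinder over a minimal surface. We give a short proof
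that requires no study of the set of totally geodesic points. The nullity
foliation is extended across that set by one elementary estimate in the
complex domain and Riemann's extension theorem.
\end{abstract}

\section{Introduction}

The simplest Euclidean submanifolds with degenerate second fundamental form
are the \emph{$k$-cylinders}. Up to isometries, these are the products of an
isometric immersion $N^{m-k}\to\R^{n-k}$ with the identity map of $\R^k$.
Their \emph{index of relative nullity} $\nu$, the dimension of the kernel of
the second fundamental form, is everywhere at least $k$. It is a classical
problem to decide when a complete submanifold with $\nu\geq k$ is a
$k$-cylinder. By a theorem of Hartman \cite{har}, nonnegative Ricci curvature
suffices.

Among minimal submanifolds only the totally geodesic ones satisfy Hartman's
condition. Hasanis, Savas-Halilaj and Vlachos \cite{hsv} obtained the
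splitting for complete minimal hypersurfaces of $\R^4$ with $\nu\equiv1$ and
scalar curvature bounded from below, and Savas-Halilaj \cite{sav} treated
hypersurfaces with totally geodesic points. The purpose of this paper is to
give a short proof of the result in any codimension, which is due to Dajczer,
Kasioumis, Savas-Halilaj and Vlachos \cite{dksv}.

\begin{theorem}\label{main}
A minimal isometric immersion $f\colon M^m\to\R^n$ with $\nu\geq m-2$
everywhere is a cylinder over a minimal surface, provided that $M^m$ is
complete and satisfies the Omori-Yau maximum principle.
\end{theorem}

Manifolds are assumed to be connected. The \emph{Omori-Yau maximum principle}
is the requirement that every $\psi\in C^\infty(M)$ with $\sup\psi<\infty$
admit points $x_1,x_2,\dots$ with
$$
\psi(x_j)\to\sup\psi,\qquad\|\n\psi(x_j)\|\leq1/j,\qquad\Delta\psi(x_j)\leq1/j.
$$

The theorem reduces to the case $m=3$. There, away from the set $\mathcal A$
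of totally geodesic points, the relative nullity is a line field whose energy
density $\varphi$ satisfies $\Delta\varphi\geq2\varphi^2$. The maximum
principle gives $\varphi=0$ once the line field is known to extend smoothly
across $\mathcal A$, and this extension is the hard part. In \cite{dksv} the
set $\mathcal A$ is stratified by \L ojasiewicz's theorem. Two-dimensional
strata are excluded by applying the Cauchy-Kowalewsky theorem to the Gauss
map, and further arguments exclude isolated and singular points. The line field
is then extended over the remaining curves as a harmonic map, by means of a
capacity estimate, Meier's theorem on removable singularities and a regularity
theorem of Eells and Sampson. The later papers \cite{dksv2,dksv3} on the other
space forms follow the same scheme.

We replace all of this by Lemma \ref{ext}, which uses nothing about
$\mathcal A$ except that it is the zero set of $\|\alpha\|^2$, where $\alpha$
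is the second fundamental form. The idea is as follows. Along a line of
nullity, $\|\alpha\|^2$ is a rational function whose poles are the reciprocals
of the eigenvalues of the splitting tensor. But $\|\alpha\|^2$ is analytic on
the whole manifold, including $\mathcal A$, so these poles cannot come close.
This bounds the line field on a complex neighborhood of any point, and
Riemann's extension theorem applies.

The other steps are known, and we include short proofs of all of them. The
reduction to dimension three follows Dajczer and Gromoll \cite{dg} and Dajczer
and Florit \cite{df}. The form of the splitting tensor, its harmonicity and the
inequality for $\varphi$ come from \cite{hsv,dksv,dksv3}; a complex frame
shortens the computations and avoids any distinction of cases by codimension.
The last step is an argument of Cheng and Yau \cite{cy}. Finally, the remark
on poles is a local form of a fact familiar in complex geometry, namely that a
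developable variety is singular at the focal points of its rulings; see for
instance \cite{fw,wz}.

\section{Preliminaries}

A minimal submanifold of $\R^n$ is locally the graph of a real analytic map
over its tangent space \cite{mo}. In the resulting charts the immersion, the
metric and the geodesics are analytic. Besides this fact and the identity
theorem, we need only Riemann's extension theorem \cite[Chapter I.C]{gr}.

\begin{proposition}\label{riemann}
Let $s\not\equiv0$ be a holomorphic function on a ball $B\subset\Co^d$. Every
bounded holomorphic function on $B\smallsetminus s^{-1}(0)$ extends
holomorphically to $B$.
\end{proposition}

Theorem \ref{main} is trivial if $m=2$ or $\alpha\equiv0$. Thus from now on
$f\colon M^m\to\R^n$, $m\geq3$, is a minimal isometric immersion with
$\nu\geq m-2$ for which the analytic function
$$
s=\|\alpha\|^2
$$
does not vanish identically. The open set $U=\{s>0\}$ is then dense. A
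trace-free bilinear form on a line is zero, so $\nu=m-2$ on $U$ and
$\D=\ker\alpha$ is a smooth distribution there. The superscripts $v$ and $h$
denote components in $\D$ and $\D^\perp$, respectively.

Let $e_1,e_2$ be a local orthonormal frame of $\D^\perp$. The square of a
trace-free symmetric endomorphism $A$ of a plane is $\frac12\|A\|^2I$. Applying
this to the shape operators and using the Gauss equation, we get
\begin{equation}\label{ric}
-\Ric(X,Y)=\sum_{j=1}^2\<\alpha(X,e_j),\alpha(Y,e_j)\>=\frac s2\<X^h,Y^h\>.
\end{equation}

The \emph{splitting tensor} is defined by $C_TX=-(\n_XT)^h$ for
$T\in\Gamma(\D)$ and $X\in TU$. The Codazzi equation gives
\begin{equation}\label{cod}
(\n_T\alpha)(X,Y)=(\n_X\alpha)(T,Y)=\alpha(C_TX,Y).
\end{equation}
Since the left side is symmetric in $X$ and $Y$, we have $C_TX=0$ for
$X\in\D$. Hence $\D$ is integrable with totally geodesic leaves, and $f$ maps
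the geodesics of the leaves to straight lines.

We extend the connection and all tensors, including the metric, complex
multilinearly, and set $Z=e_1+ie_2$. Then $\<Z,Z\>=0$ and $\<Z,\bar Z\>=2$. In
particular, $\n^h_YZ$ is a multiple of $Z$ and $\n^h_Y\bar Z$ is a multiple of
$\bar Z$ for every $Y$. The trace over $\D^\perp$ of a symmetric bilinear form
$\beta$ equals $\beta(Z,\bar Z)$. Thus $\alpha(Z,\bar Z)=0$, and consequently
$\alpha(\bar Z,\bar Z)\neq0$ on $U$.

\section{The proofs}

We first write the splitting tensor and its equations in the frame $Z,\bar Z$.

\begin{lemma}\label{structure}
There is a linear form $\lambda\colon\D\to\Co$ such that $C_TZ=\lambda(T)Z$.
For $S,T\in\Gamma(\D)$ it satisfies
\begin{equation}\label{eqs}
S(\lambda(T))=\lambda(\n_ST)+\lambda(S)\lambda(T),\qquad
\bar Z(\lambda(T))=\lambda(\n^v_{\bar Z}T).
\end{equation}
Moreover, if $x\in U$ and $T\in\D(x)$, then
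\begin{equation}\label{line}
s(\exp_xtT)\,|1-t\lambda(T)|^2=s(x)
\end{equation}
for all $t\in\R$ for which $\exp_xtT$ is defined.
\end{lemma}

\begin{proof}
By minimality $\n_T\alpha$ is trace-free, so \eqref{cod} gives
$\alpha(C_TZ,\bar Z)=0$. Hence $C_TZ$ has no $\bar Z$-component, which defines
$\lambda$. By conjugation, $C_T\bar Z=\overline{\lambda(T)}\bar Z$ for real $T$.

The Gauss equation gives $R(Z,Y)T=0$ for any vector field $Y$. The
$\D^\perp$-component of this identity is
$$
\n^h_Y(C_TZ)-C_T\n_YZ-C_{\n^v_YT}Z=\n^h_Z(C_TY)-C_T\n_ZY-C_{\n^v_ZT}Y.
$$
The left side equals $\big(Y(\lambda(T))-\lambda(\n^v_YT)\big)Z$. The right
side equals $C_TC_SZ$ if $Y=S$, and is a multiple of $\bar Z$ if $Y=\bar Z$.
This proves \eqref{eqs}.

From \eqref{cod} and \eqref{ric} we obtain
$T(s)=2\<\n_T\alpha,\alpha\>=s\tr C_T$. Let $\gamma(t)=\exp_xtT$ and, for small
$t$, let $\mu(t)=\lambda(\gamma'(t))$. Then
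$$
\mu'=\mu^2\quad\text{and}\quad(\log s\circ\gamma)'=\mu+\bar\mu.
$$
Thus $\mu(t)=\lambda(T)/(1-t\lambda(T))$, and integration gives \eqref{line}
for small $t$. Since $s\circ\gamma$ is analytic, \eqref{line} holds on the
whole domain of $\gamma$.
\end{proof}

\begin{lemma}\label{cyl}
Let $M^m$ be complete. Then $f$ is an $(m-3)$-cylinder. If $C$ vanishes on
$U$, then $f$ is an $(m-2)$-cylinder.
\end{lemma}

\begin{proof}
Now \eqref{line} holds for all $t\in\R$, so $\lambda$ never takes the value
$1$. Hence $\lambda\colon\D\to\Co$ has real rank at most one. Let $\K\subset\D$
be its kernel, and note that $\n_YT\in\D$ for every section $T$ of $\K$.

If $C$ vanishes on $U$, then $\K=\D$ is parallel on any ball $V\subset U$.
Otherwise, on some ball $V\subset U$ we have $\lambda=\lambda(e)\<\,\cdot\,,e\>$,
where $e$ is a real unit section of $\D$ and $\lambda(e)$ has no zeros. For
$T\in\Gamma(\K)$, the equations \eqref{eqs} then give $\<\n_YT,e\>=0$ for
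$Y\in\D$ and for $Y=\bar Z$, hence by conjugation for all $Y$. So $\K$ is again
parallel on $V$, this time of rank $m-3$.

As $\alpha(\,\cdot\,,\K)=0$, in both cases $E=f_*\K$ is a fixed subspace of
$\R^n$ along $V$. The normal component of a vector $a\in E$ is analytic and
vanishes on $V$, hence on $M^m$. Thus $a$ defines a tangent vector field on
$M^m$, which is parallel. By completeness, the flows of these fields form an
isometric action of $E$ on $M^m$, and $f(a\cdot x)=f(x)+a$. The submanifold
$N=f^{-1}(E^\perp)$ meets each orbit exactly once and orthogonally. Therefore
$M^m=N\times E$ and $f=f|_N\times\mathrm{id}_E$.
\end{proof}

In the next two lemmas $m=3$, and completeness is not needed. Let $e$ be a local
unit section of $\D$. Fix a local orientation of $M^3$ with cross product
$\times$, take $e_1,e_2,e$ positively oriented, and write $\lambda(e)=v+iu$.
Then $C_eZ=\lambda(e)Z$ becomes
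\begin{equation}\label{de}
\n_Xe=u\,e\times X-v\,(X-\<X,e\>e),
\end{equation}
and in particular
\begin{equation}\label{uv}
v=-\tfrac12\tr(X\mapsto\n_Xe),\qquad u=-\tfrac12\tr(X\mapsto e\times\n_Xe).
\end{equation}

\begin{lemma}\label{ineq}
The function $\varphi=\frac12\|\n e\|^2=u^2+v^2$ satisfies
$\Delta\varphi\geq2\varphi^2$ on $U$.
\end{lemma}

\begin{proof}
Let $w=v+iu$. Since $\n^ve=0$, the equations \eqref{eqs} read $e(w)=w^2$ and
$\bar Z(w)=0$. Also $\<\n_Z\bar Z,e\>=\<\bar Z,C_eZ\>=2w$, so $\n_Z\bar Z$ is
the sum of $2we$ and a multiple of $\bar Z$. Hence
$$
\Delta w=\Hess w(e,e)+\Hess w(Z,\bar Z)=e(w^2)-2w\,e(w)=0.
$$
It follows that
$\Delta\varphi=2\|\n u\|^2+2\|\n v\|^2\geq2|e(w)|^2=2\varphi^2$.
\end{proof}

We come to the main step.

\begin{lemma}\label{ext}
The line field $\D$ extends from $U$ to an analytic line field on $M^3$.
\end{lemma}

\begin{proof}
Since $U$ is dense, it suffices to extend $\D$ near a given point $x_0\in M^3$.
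Take as coordinates the orthogonal projection of $f-f(x_0)$ onto
$f_*T_{x_0}M=\R^3$. We identify tangent vectors with their coordinate vectors
and write $|\cdot|$ for the standard Hermitian norm of $\Co^3\supset\R^3$. The
projection does not increase lengths, so $|e|\leq1$. It is linear, so
$\exp_xte=x+te(x)$ for small $t$, and \eqref{line} becomes
\begin{equation}\label{poles}
s(x+te)\,\big(1-t(v+iu)\big)\big(1-t(v-iu)\big)=s(x),
\end{equation}
with $e,u,v$ evaluated at $x$. If $g_{jk}$ and $R_{jk}$ are the components of
the metric and of the Ricci tensor, then \eqref{ric} with raised indices is
\begin{equation}\label{proj}
e^je^k=P^{jk},\quad\text{where}\quad P^{jk}=g^{jk}+2R^{jk}/s.
\end{equation}

We first continue these equations to complex $x$. Choose $r>0$ such that $s$,
$g_{jk}$, $g^{jk}$, $R^{jk}$, the Christoffel symbols and the coefficients of
the cross product extend to bounded holomorphic functions on the ball $|x|<2r$
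in $\Co^3$. The symmetric matrix $P$ is holomorphic on
$$
W=\{x\in\Co^3:|x|<r,\ s(x)\neq0\}.
$$
On the complex line through two points of $W$ the zeros of $s$ are isolated.
Hence the two points are joined in $W$ by paths of length arbitrarily close to
their distance. In particular $W$ is connected.

At the real points of $W$ the $2\times2$ minors of $P$ vanish and
$\sum g_{jk}P^{jk}=1$. By the identity theorem the same is true on all of $W$.
So near each point of $W$ some diagonal entry $P^{ll}$ is nonzero, and
\eqref{proj} has exactly two holomorphic solutions, namely
$e^j=\pm P^{jl}/\sqrt{P^{ll}}$. For either of them define holomorphic functions
$u,v$ by \eqref{uv}. At real points \eqref{de} and \eqref{poles} hold for both
signs, the latter as an identity of power series in $t$. By analytic
continuation they hold throughout $W$.

Now fix $x\in W$. The function $t\mapsto s(x+te)$ is holomorphic on the disc
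$|t|<r/|e|$, so \eqref{poles} is valid on this disc. As $s(x)\neq0$, neither
linear factor vanishes there. Thus $|v\pm iu|\leq|e|/r$, and therefore
$$
|u|\leq|e|/r\quad\text{and}\quad|v|\leq|e|/r.
$$
Insert this in \eqref{de}. Since the Christoffel symbols and the coefficients
of $\<\,,\>$ and $\times$ are bounded, the ordinary differential of $e$
satisfies
$$
|de|\leq c\,|e|\,(1+|e|^2)
$$
on $W$ for some constant $c>0$. The function $\rho=1/(1+|e|^2)$ does not depend
on the sign of $e$, and $|d\rho|\leq2\rho^2|e|\,|de|\leq2c$. By the remark on
paths, $\rho$ is $2c$-Lipschitz on $W$. But $\rho\geq1/2$ at the real points of
$W$, and these accumulate at the origin. Hence $\rho(x)\geq1/2-2c|x|$ on $W$,
which gives
$$
|P^{jk}(x)|\leq|e(x)|^2\leq3\quad\text{for all $x\in W$ with $|x|<1/(8c)$.}
$$

By Proposition \ref{riemann}, $P$ extends holomorphically to a neighborhood of
the origin. On $U$, the tensor $P$ with one index lowered is the orthogonal
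projection onto $\D$. By continuity it is an orthogonal projection of trace one
at every real point near $x_0$, and its image is the required line field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cyl}, $f$ is a cylinder over an immersion of a complete manifold
$N^3$, which is minimal and has $\nu\geq1$. The Omori-Yau principle holds on
$N^3$, as one sees by pulling functions back to $N^3\times\R^{m-3}$. So we may
assume that $m=3$.

Let $e$ be a local unit section of the line field given by Lemma \ref{ext}.
Then $\varphi=\frac12\|\n e\|^2$ does not depend on the sign of $e$, and is a
smooth function on all of $M^3$. By Lemma \ref{ineq} and the density of $U$, we
have $\Delta\varphi\geq2\varphi^2$ everywhere. The function
$\psi=-(1+\varphi)^{-1/2}$ takes values in $[-1,0)$, and differentiating
$1+\varphi=\psi^{-2}$ gives
$$
\Big(\frac{\varphi}{1+\varphi}\Big)^2\leq\frac12\psi^4\Delta\varphi
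=|\psi|\,\Delta\psi+3\|\n\psi\|^2.
$$
Along an Omori-Yau sequence $x_j$ for $\psi$ the right side is at most
$1/j+3/j^2$. Hence $\varphi(x_j)\to0$ and $\sup\psi=\lim\psi(x_j)=-1$, that is,
$\varphi\equiv0$. Thus $C$ vanishes on $U$. By Lemma \ref{cyl}, $f$ is a
cylinder over a surface, which is minimal because $f$ is.
\end{proof}

\end{document}
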